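\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}

\begin{document}
\title{Dynamical Localization at the Exceptional Critical Energies of the Random Dimer Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the random dimer Hamiltonian $H_\omega=\Delta+V_\omega$ on $\ell^2(\Z)$, with potential values $\pm V$. De Bi\`evre and Germinet found that its Lyapunov exponent vanishes at $E=0$ when $V=\sqrt2$ and at $E=\pm3/\sqrt2$ when $V=1/\sqrt2$, and they suggested that dynamical localization survives at these energies. We prove that it does. Hence the model is almost surely dynamically localized on its whole spectrum if and only if $V>1$. On an interval $I$ around an exceptional energy we also find the exact strength of the localization: for nondecreasing $g\ge0$, almost surely,
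\[
\sup_t\big\|e^{g(|X|)}e^{-itH_\omega}P_I(H_\omega)\delta_0\big\|<\infty
\iff \int_1^\infty\frac{g(x)^2}{x^2}\,dx<\infty .
\]
After averaging over the disorder, on the other hand, the $q$-th moment of the position is bounded for $q<1$ and is of exact order $(\ln t)^{2q-2}$ for $q>1$. No time average is needed.
\end{abstract}

\section{Introduction}

The random dimer model of Dunlap, Wu and Phillips \cite{DWP} is the operator
\begin{equation}\label{eq:H}
(H_\omega u)(x)=u(x-1)+u(x+1)+V_\omega(x)u(x),\qquad u\in\ell^2(\Z).
\end{equation}
Here $V_\omega(2k)=V_\omega(2k+1)=v_k$, and the $v_k$ are independent, equal to $-V$ with probability $p\in(0,1)$ and to $V>0$ otherwise.

De Bi\`evre and Germinet \cite{BG} showed that the spectrum is almost surely pure point, and they located the zeros of the Lyapunov exponent $\gamma(E)$. These are the energies $\pm V$ when $V\le1$, together with three \emph{exceptional} cases:
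\begin{equation}\label{eq:exc}
(V,E_c)=(\sqrt2,\,0),\qquad (V,E_c)=(1/\sqrt2,\,\pm3/\sqrt2).
\end{equation}
Their main theorem gives dynamical localization on compact intervals that contain no zero of $\gamma$. In a closing remark they suggested that the exceptional energies need not be removed.

The first kind of zero has since been studied in detail. Jitomirskaya, Schulz-Baldes and Stolz \cite{JSS} proved that it produces superdiffusion for $V<1$, and upper bounds with matching exponents were obtained in \cite{JS}; see also \cite{DT}. Localization was extended to random word models in \cite{DSS}, and strengthened to exponential decay in expectation in \cite{Ran}, in both cases away from a finite set of energies. To our knowledge the dynamics at the energies (\ref{eq:exc}) has remained undecided.

At these energies the solutions of $Hu=E_cu$ are exponentials of a centered random walk. The same happens at the center of the band of the random hopping model. There the integrated density of states and the Lyapunov exponent behave like $|\ln|E||^{-2}$ and $|\ln|E||^{-1}$ \cite{KV,DMSS}, and physical arguments predict inverse square mean correlations \cite{Fis} and logarithmic transport \cite{BAK}. For chiral strips, localization at nonzero energies is proved in \cite{Sha}. The closest dynamical result is due to Markovi\'c and Schulz-Baldes \cite{MSB}. For the hopping model in a finite box whose size is tied to the time $t$, they bound the time and disorder averaged $q$-th moment from below by a multiple of $(\ln t)^{(q-1)/\alpha}$, for any $\alpha>1/2$. This might suggest that the expectation of \cite{BG} is wrong.

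We show that localization and logarithmic transport are both present. Almost every sample is dynamically localized (Theorem \ref{th1}), at a rate given by an integral test (Theorem \ref{th2}). Rare samples make the averaged moments grow, and we determine this growth up to constants, in infinite volume (Theorem \ref{th3}). A single estimate lies behind these statements: the probability that an amplitude $e^{-h}$ ever reaches distance $L$ is of order $h^2/L$ (Theorem \ref{th4}).

The proof goes as follows. At distance $e^{-n}$ from $E_c$ we group the dimers into blocks of length of order $n^2$. We show that the block transfer matrices expand by a factor $e^{cn}$, with large deviation bounds uniform in $n$. This yields localization estimates with no loss in $n$, although the potential is Bernoulli. The corresponding eigenfunctions have a sizeable amplitude at the origin only if the walk is nearly extremal there, which is unlikely. For the lower bounds we construct states that oscillate between a maximum and a minimum of the walk.

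Several ideas are borrowed. The algebraic structure at $E_c$ comes from \cite{BG}. The picture of eigenfunctions with two centers is that of \cite{Fis,MSB}. The integral test is a two-sided relative of Hirsch's law for the maximum of a random walk \cite{Hir}. Our passage from large deviations to localization is in the spirit of \cite{BL,ETV,JZ,MS}; what we need in addition is its uniformity as $E\to E_c$.

\section{Theorems and Localization}\label{sec2}

We write $H=H_\omega$ and $P_J=P_J(H)$ for its spectral projections. To a sequence $u$ we associate the vectors $U(k)=(u(2k),u(2k-1))$, denoted by the corresponding capital letter. If $Hu=Eu$, then $U(k+1)=T^E_{v_k}U(k)$, where
\[
T^E_v=\begin{pmatrix}(E-v)^2-1&-(E-v)\\ E-v&-1\end{pmatrix}.
\]
Let $T^E(l,k)$ be the matrix that sends $U(k)$ to $U(l)$. We use two symmetries. The reflection $x\mapsto-1-x$ shows that $T^E(-k,0)$ has the law of $\Sigma T^E(k,0)\Sigma$, where $\Sigma$ exchanges the two coordinates. Multiplication by $(-1)^x$ exchanges $(E,p)$ and $(-E,1-p)$.

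From \cite{BG} we take the pure point spectrum and the list of zeros of $\gamma$ recalled above. Let $\varphi_E$ be the real normalized eigenfunctions, and put
\begin{gather*}
r^{(q)}_{\psi,I}(t)=\big\||X|^{q/2}e^{-itH}P_I\psi\big\|^2,\qquad
Q_J(x,y)=\sum_{E\in J}|\varphi_E(x)\varphi_E(y)|,\\
\Q_L(J)=\max_{y\in\{-1,0\}}\ \sup_{|f|\le\one_J}\big\|\one_{|X|\ge L}f(H)\delta_y\big\| .
\end{gather*}
The supremum is over Borel functions. Thus $\Q_L(J)\le1$, and $\Q_L$ is monotone and subadditive in $J$.

\begin{de}
$H$ is \emph{dynamically localized} on $I$ if, almost surely, $\sup_tr^{(q)}_{\psi,I}(t)<\infty$ for all $q>0$ and all exponentially decaying $\psi$. A compact interval $I$ is \emph{admissible} if $V>1$, or if it contains neither $V$ nor $-V$.
\end{de}

\begin{thm}\label{th1}
For all $V>0$ and $0<p<1$, $H$ is dynamically localized on every admissible interval. If $V\le1$ and $V$ or $-V$ is interior to $I$, then $\sup_tr^{(4)}_{\delta_0,I}(t)=\infty$ almost surely. In particular, $H$ is dynamically localized on its whole spectrum if and only if $V>1$.
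\end{thm}

The negative statement is essentially known \cite{JSS,DT}; we include a short proof. In the next three theorems, $I$ is admissible and has an exceptional energy $E_c$ in its interior. For $V=\sqrt2$ it may contain the whole spectrum.

\begin{thm}\label{th2}
Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing. If $\int_1^\infty g(x)^2x^{-2}dx$ is finite, then almost surely, for all exponentially decaying $\psi$,
\[
\sup_t\big\|e^{g(|X|)}e^{-itH}P_I\psi\big\|<\infty .
\]
If the integral is infinite, this supremum is almost surely infinite for $\psi=\delta_0$.
\end{thm}

For example, a weight that equals $\exp(\sqrt{|x|}/(\ln|x|)^a)$ for large $|x|$ is allowed exactly when $a>1/2$.

\begin{thm}\label{th3}
(i) $\E\,Q_I(0,x)\le Cx^{-2}$ for $x\ne0$, and $\sum_{|x|\ge L}\E\,Q_I(0,x)\asymp1/L$ as $L\to\infty$.

\noindent(ii) As $t\to\infty$,
\[
\E\sup_{|s|\le t}r^{(q)}_{\delta_0,I}(s)\asymp
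\begin{cases}1&0<q<1,\\ \ln\ln t&q=1,\\ (\ln t)^{2q-2}&q>1.\end{cases}
\]
(iii) For $q>1$, $\E\,r^{(q)}_{\delta_0,I}(t)\asymp(\ln t)^{2q-2}$ as $t\to\infty$.
\end{thm}

\begin{thm}\label{th4}
There is $h_0$ such that, for $L$ large and $h_0\le h\le\sqrt L$,
\[
c\,\frac{h^2}L\le\PP\Big(\sup_t\big\|\one_{|X|\ge L}e^{-itH}P_I\delta_0\big\|\ge e^{-h}\Big)
\le\PP\big(\Q_L(I)\ge e^{-h}\big)\le C\,\frac{h^2}L .
\]
The last inequality holds for all $h,L\ge1$ and every admissible interval.
\end{thm}

Here $a\asymp b$ means $cb\le a\le Cb$. The positive constants $c,C$ may change from line to line. They may depend on $V,p,I,q$, but never on $\omega$ or on the scales $h,k,L,m,n,t$.

In the rest of this section we prove a localization criterion and apply it where $\gamma>0$. The upper bounds in the theorems are proved in Section \ref{sec3} and the lower bounds in Section \ref{sec4}.

\medskip\noindent\underline{A criterion with two scales}\medskip

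Fix a compact interval $J$, a real $n\ge1$ and an integer $1\le m\le n^2$. A \emph{block} is a string of $m$ consecutive dimers. Suppose that each block carries a number $R\ge1$, which is a fixed function of its potential. We consider three conditions.
\begin{itemize}
\item[(A)] $\E e^R\le C$, and $\|T^E(l,k)\|\le e^{nR}$ for $E\in J$ whenever the dimers between $k$ and $l$ belong to the block.
\item[(B)] The restriction of $H$ to any interval contained in a union of consecutive blocks has at most $2\sum R$ eigenvalues in $J$, the sum being over those blocks.
\item[(C)] (At energy $E$ and scale $k$.) For every unit vector $v$,
\[\PP\big(\|T^E(km,0)v\|\le e^{c_1kn}\big)\le Ce^{-ck}.\]
\end{itemize}
By reflection, (C) also holds for the inverse matrices. By a \emph{tilt at $z\in\Z$} we mean conditioning on an event that depends only on the dimers $z-m,\dots,z+m-1$, and under which these two blocks still satisfy $\E e^R\le C$.

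Consider the box made of the dimers $z-km,\dots,z+km-1$, and let $x_-<x_+$ be the two sites just outside it. Let $w_\pm$ solve $Hw=Ew$ with $W_-(z-km)=(1,0)$ and $W_+(z+km)=(0,1)$. Put $D=\det(W_-,W_+)$. Then $w_\pm(x_\pm)=0$ and $w_\pm(x_\mp)=D$, so every solution $u$ satisfies
\[Du=u(x_+)w_-+u(x_-)w_+.\]
Fix a small $\kappa>0$ and set $\theta=e^{\kappa kn}$. Let $B(z,k)$ be the set of $E\in J$ such that, for $y=2z$ or $y=2z-1$, one of the following holds:
\begin{equation}\label{eq:bad}
|w_-(y)|\le\theta^2,\qquad |w_+(y)|\le\theta^2,\qquad |w_-(y)w_+(y)|\ge\theta|D| .
\end{equation}
If $E\in J\setminus B(z,k)$ and $Hu=Eu$, then
\begin{equation}\label{eq:good}
\|U(z)\|\le2\theta^{-1}\big(|u(x_-)|+|u(x_+)|\big).
\end{equation}

\begin{lem}\label{fixed}
Assume (A), and let $\kappa\le c_1/5$. If (C) holds at $E\in J$ for all scales at least $\sqrt k$, then $\PP(E\in B(z,k))\le Ce^{-ck}$. The same is true after a tilt at $z$.
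\end{lem}

\begin{proof}
We may take $z=0$ and $k$ large. Put $A_j=T^E((j+1)m,jm)$, let $R_j$ be the number attached to the same block, and write $\sin(v,w)=|\det(v,w)|/(\|v\|\|w\|)$. Let $Z=W_+(m)$, which depends only on the blocks $1,\dots,k-1$. We claim that for each unit vector $v$,
\begin{equation}\label{eq:angle}
\PP\big(\sin(Z,v)\le\theta^{-1/4}\big)\le Ce^{-ck}.
\end{equation}
Let $C_1=1+\ln\E e^R$, $l=\lfloor\kappa k/(4C_1)\rfloor$ and $A=A_l\cdots A_1$. (We may assume $c_1\le1$, so that $l<k-1$.) Outside probability $Ce^{-cl}$ we have
\[
\|A\|\le\theta^{1/4},\qquad \|Av\|>3,\qquad\|AZ\|\le\|Z\| .
\]
The first bound follows from (A) and the second from (C). The third follows from (C) for $A^{-1}$, since $AZ=W_+((l+1)m)$ is independent of $A$. But if $\sin(Z,v)\le\theta^{-1/4}$, then $v$ is within $2\theta^{-1/4}$ of $\pm Z/\|Z\|$, and the first and third bounds give $\|Av\|\le3$. This proves (\ref{eq:angle}).

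Outside probability $Ce^{-ck}$, tilted or not, we have $\|A_0\|,\|A_{-1}\|\le\theta^{1/4}$ and $\|Z\|\ge e^{c_1(k-1)n}$. Moreover
\[\sin(W_+(0),v)\ge\|A_0\|^{-2}\sin(Z,A_0v).\]
Take for $v$ the two coordinate vectors and $W_-(0)$. In each case $A_0v$ is independent of $Z$, so (\ref{eq:angle}) applies. Argue symmetrically for $W_-$. Outside probability $Ce^{-ck}$ we obtain
\[
|w_\pm(y)|\ge\theta^{-1}e^{c_1(k-1)n}>\theta^2,\qquad
\frac{|w_-(y)w_+(y)|}{|D|}\le\frac1{\sin(W_-(0),W_+(0))}\le\theta^{3/4}.\qedhere
\]
\end{proof}

Put $\Gamma_J(z)=\sum_{E\in J}\|\Phi_E(0)\|\,\|\Phi_E(z)\|$.

\begin{lem}\label{two}
Assume (A), (B), and $\PP(E\in B(z,k))\le Ce^{-ck}$ for all $E\in J$, $z$ and $k$. Then
\begin{align}
\PP\big(\Gamma_J(z)>e^{-c|z|n/m}\big)&\le Ce^{-c|z|/m},\label{eq:Gamma}\\
\PP\big(\Q_L(J)>e^{-cLn/m}\big)&\le Ce^{-cL/m}.\label{eq:QL}
\end{align}
If the hypothesis on $B(z,k)$ also holds after a tilt at $z$, then both bounds hold after a tilt at $0$, and (\ref{eq:Gamma}) holds after tilts at both $0$ and $z$ when $|z|\ge2m$.
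\end{lem}

\begin{proof}
We may assume that $|z|/m$ and $L/m$ are large. As functions of $E$, the quantities $w_\pm(y)$ and $D$ are characteristic polynomials of restrictions of $H$ to subintervals of the box. Hence $\ln|w_\pm(y)|$ is concave between its singularities. Also $w_-(y)w_+(y)/D$ is, up to sign, a diagonal Green function, so it is monotone between the zeros of $D$. Therefore every component of each of the sets (\ref{eq:bad}) contains an endpoint of $J$ or a zero of one of these polynomials. By (A) and (B), $B(z,k)$ is a union of closed intervals whose expected number is at most $Ck$.

Take $k=\lfloor|z|/2m\rfloor$. The sets $B(0,k)$ and $B(z,k)$ are then independent. If they meet, an endpoint of an interval of one of them lies in the other. Conditioning on the set that supplies the endpoint gives
\[
\PP\big(B(0,k)\cap B(z,k)\ne\emptyset\big)\le Cke^{-ck}.
\]
If they do not meet, each $\varphi_E$ with $E\in J$ satisfies (\ref{eq:good}) in one of the two boxes. The Cauchy--Schwarz inequality and $\sum_E\varphi_E(x)^2=1$ then give $\Gamma_J(z)\le C\theta^{-1}$. This proves (\ref{eq:Gamma}).

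If the site $x$ lies in the block that starts at $jm$, and $y\in\{-1,0\}$, then $Q_J(y,x)\le e^{nR_j}\Gamma_J(jm)$. By (A) and (\ref{eq:Gamma}), this is at most $e^{-c|j|n}$ outside probability $Ce^{-c|j|}$. Sum over $|j|\ge L/2m-1$. The number $2m\le2n^2$ of sites per block is absorbed by the exponential, and (\ref{eq:QL}) follows. The tilts affect neither the independence of the two boxes nor any of the bounds used.
\end{proof}

\noindent\underline{Energies with positive Lyapunov exponent}\medskip

The next proposition is known away from a finite set of energies \cite{Ran}. We need it also at $E=\pm V$ for $V>1$, where the transfer matrices have common eigenvectors.

\begin{prop}\label{reg}
If $\gamma>0$ on a compact interval $J$, then (\ref{eq:Gamma}) and (\ref{eq:QL}) hold with $m=n=1$.
\end{prop}

\begin{proof}
Conditions (A) and (B) hold with $R$ constant. We use the following theorem of Furstenberg and Kifer \cite{FK}. For i.i.d.\ matrices taking finitely many values in $SL(2,\R)$, with exponent $\gamma$, one has $k^{-1}\ln\|T_k\cdots T_1v\|\to\gamma$ almost surely for every $v\neq0$, unless the matrices have a common invariant line on which the growth rate is smaller than $\gamma$.

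Suppose that $\gamma>0$ and that there is no such line. Then $\int\E\ln\|T_1v\|\,d\nu(v)=\gamma$ for every stationary measure $\nu$ on directions. It follows that $\inf_{\|v\|=1}\E\ln\|T_{k_0}\cdots T_1v\|>1$ for some $k_0$. Indeed, otherwise the Ces\`aro averages of the laws of the directions, started from minimizing vectors, would accumulate at a stationary measure with nonpositive integral. The strict inequality is stable under small perturbations of the matrices. It gives $\E\|T_{k_0}\cdots T_1v\|^{-s}\le e^{-c}$ for a small $s>0$, and by iteration
\begin{equation}\label{eq:neg}
\E\|T_k\cdots T_1v\|^{-s}\le Ce^{-ck}\qquad(\|v\|=1).
\end{equation}

For $E\ne v$, the eigenvectors of $T^E_v$ are the vectors $(a,1)$ with $a+1/a=E-v$. So for $E\ne\pm V$ there is no invariant line, and (\ref{eq:neg}) holds locally uniformly in $E$.

Now let $V>1$ and $E=V+\eps$ with $\eps$ small; the energy $-V$ is symmetric. Here $T^V_V=-1$, while $T^V_{-V}$ has eigenvalues $\varrho>1$ and $\varrho^{-1}$, with eigenvectors $f_1,f_2$. The derivative of $T^E_V$ at $E=V$ is a rotation by $\pi/2$, which does not preserve $\R f_2$. Hence, in the basis $(\eps f_1,f_2)$, the two transfer matrices converge as $\eps\to0$ to
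\[
\begin{pmatrix}-1&a_1\\0&-1\end{pmatrix}\quad(a_1\ne0),\qquad
\begin{pmatrix}\varrho&a_2\\0&\varrho^{-1}\end{pmatrix}.
\]
The only invariant line of this pair is the expanding one. So (\ref{eq:neg}) holds in this basis, uniformly for small $\eps\neq0$. In the original basis it holds with an extra factor $C|\eps|^{-s}$.

By compactness and Markov's inequality, for large $k$ condition (C) holds with uniform constants at all scales at least $\sqrt k$, for all $E\in J$ with $|E\pm V|\ge k^{-2}$. Lemma \ref{fixed} applies to these energies.

Finally let $|E-V|<k^{-2}$. The matrices $T^V_V$ and $\varrho^{-1}T^V_{-V}$ are contractions in a common norm. A product of at most $2k$ transfer matrices, of which $N$ have potential $-V$, therefore equals
\[
\pm\varrho^N\big(\Pi+O(\varrho^{-2N})+O(1/k)\big),
\]
where $\Pi$ projects onto $f_1$ along $f_2$. No entry of $\Pi$ vanishes. Outside probability $Ce^{-ck}$, the values $N_\pm$ of $N$ for the two halves of the box exceed $pk/2$. Then $|w_\pm(y)|\asymp\varrho^{N_\pm}$ and $|D|\asymp\varrho^{N_-+N_+}$, so $E\notin B(z,k)$ if $\kappa$ is small and $k$ is large. Lemma \ref{two} concludes the proof.
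\end{proof}

\section{Localization in the exceptional cases}\label{sec3}

Let $(V,E_c)$ be as in (\ref{eq:exc}). By symmetry we assume $E_c\ge0$.

\medskip\noindent\underline{The random walk}\medskip

As observed in \cite{BG}, the two transfer matrices at $E_c$ permute a pair of lines.
\begin{itemize}
\item For $V=\sqrt2$ the lines are spanned by $(1,\pm1)$. Both matrices exchange them, and $T^0_v(1,1)=(1+v)(1,-1)$.
\item For $V=1/\sqrt2$ they are spanned by $(\sqrt2\pm1,1)$. The matrix $T^{E_c}_V$ exchanges them, and $T^{E_c}_{-V}$ preserves them, with eigenvalues $(\sqrt2\pm1)^2$.
\end{itemize}
In both cases $\Sigma$ also permutes the two lines, and neither line is a coordinate axis.

Choose $e_\pm$ on these lines with $\det(e_+,e_-)=1$. Up to signs and an exchange of $e_+$ and $e_-$, the matrix $T^{E_c}_{v_k}$ multiplies $e_\pm$ by $e^{\pm\xi_k}$. Replacing $e_\pm$ by $e^{\pm a}e_\pm$ adds $2a$ to $\xi_k$ for an exchanging matrix and does not change it otherwise. We may thus arrange that $\E\xi_k=0$. By the formulas above $\xi_k$ is not identically zero. Put $\sigma^2=\E\xi_k^2>0$ and $b_0=\max|\xi_k|$.

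Let $u_\pm$ solve $Hu=E_cu$ with $U_\pm(0)=e_\pm$. For $k\ge0$ we have $\|U_\pm(k)\|\asymp e^{\pm S_k}$, where $S_0=0$ and $S_{k+1}-S_k=\pm\xi_k$, with a sign determined by $v_0,\dots,v_{k-1}$. So $(S_k)_{k\ge0}$ is a martingale with bounded increments of conditional variance $\sigma^2$. After any stopping time it continues as a fresh copy of itself, up to sign. By the martingale invariance principle \cite{HH}, $S_{\lfloor n^2t\rfloor}/n$ converges in law to a Brownian motion of variance $\sigma^2$.

By reflection, the left half-line gives an independent martingale $(S_{-k})_{k\ge0}$, with the same law up to sign, such that for all $x,k,l\in\Z$
\begin{equation}\label{eq:walk}
|u_\pm(x)|\asymp e^{\pm S_{\lfloor x/2\rfloor}},\qquad\|T^{E_c}(l,k)\|\asymp e^{|S_l-S_k|}.
\end{equation}
Let $\tau$ be the exit time of $(S_k)_{k\ge0}$ from $(-\ell,h)$, where $\ell,h>0$. Optional stopping of $S_k$ and $S_k^2-\sigma^2k$ gives
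\begin{equation}\label{eq:ruin}
\frac h{h+\ell+b_0}\le\PP(S_\tau\le-\ell)\le\frac{h+b_0}\ell,\qquad
\E\tau\le\frac{(h+b_0)(\ell+b_0)}{\sigma^2}.
\end{equation}
The same bounds hold for $-S$ and on the left half-line.

We shall also use Green's identity. If $Hw=E_cw$, then for any sequence $\phi$,
\begin{equation}\label{eq:green}
\det(\Phi(k),W(k))-\det(\Phi(0),W(0))=\sum_{x=0}^{2k-1}w(x)\,\big((H-E_c)\phi\big)(x)
\end{equation}
for $k\geq0$, and similarly for $k<0$.

\medskip\noindent\underline{Blocks at distance $e^{-n}$ from $E_c$}\medskip

Put
\[
J_n^*=\{|E-E_c|\le e^{-n}\},\qquad J_n=\{e^{-2n}\le|E-E_c|\le e^{-n}\},\qquad m=\lfloor\delta n^2\rfloor .
\]
The small constant $\delta\le1/2$ is fixed in Lemma \ref{drift}, and then $n\ge n_0$ is taken large. Call a string of dimers inside a block \emph{tame} if all transfer matrices at energy $E_c$ within it have norm at most $e^{n/5}$. Let $R$ be the least number of tame strings into which the block can be cut.

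\begin{lem}\label{AB}
Conditions (A) and (B) hold on $J_n^*$. Moreover $\PP(R>r)\le\rho^r$ for integers $r\ge1$, where $\rho=2e^{-c/\delta}$.
\end{lem}

\begin{proof}
Cut the block each time the walk has moved by at least $n/12$ since the previous cut. By (\ref{eq:walk}) the pieces are tame. By Azuma's maximal inequality, each new cut occurs within $m$ steps with conditional probability at most $\rho$. This gives the tail bound. We take $\delta$ so small that $\rho\le1/10$; then $\E e^R\le C$.

Since $n^2e^{n/5}e^{-n}\to0$, Duhamel's formula bounds the transfer matrices at $E\in J_n^*$ within a tame string by $2e^{n/5}\le e^n$. This gives (A).

Suppose that a restriction $H'$ violates (B). Its spectral subspace for $J_n^*$ then contains a unit vector $\phi$ that vanishes at the first two sites of each tame string, intersected with the interval. Solving the recursion on each string gives
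\[\|\phi\|\le Cn^2e^{n/5}\|(H'-E_c)\phi\|\le Cn^2e^{-4n/5}<1,\]
a contradiction.
\end{proof}

\begin{lem}\label{drift}
For a suitable $\delta$ and all $n\ge n_0$, condition (C) holds at every $E\in J_n$ and every scale, with constants independent of $n$.
\end{lem}

\begin{proof}
Put $\eps=E-E_c$ and $A=T^E(m,0)$. For $v=ae_++be_-\neq0$ define
\[
F(v)=\ln\big(|a|^{1/n}+|b|^{1/n}\big)=\tfrac1n\ln\|v\|+O(1).
\]
By (A), $|F(Av)-F(v)|\le R+C$. We shall show that
\begin{equation}\label{eq:drift}
\E\big[F(Av)-F(v)\big]\ge c>0
\end{equation}
uniformly in $v$, $E$ and $n\ge n_0$. Since $\E e^R\le C$, this implies $\E e^{-t(F(Av)-F(v))}\le e^{-c'}$ for a small fixed $t>0$. Iterating over independent blocks and applying Markov's inequality gives (C).

Write $Av=a'U_+(m)+b'U_-(m)$. By variation of constants, $(a',b')$ is obtained from $(a,b)$ by applying successively the matrices
\[
1+\eps\begin{pmatrix}u_+(x)u_-(x)&u_-(x)^2\\-u_+(x)^2&-u_+(x)u_-(x)\end{pmatrix},\qquad x=0,\dots,2m-1 .
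\]
Let $\mathcal G$ be the event that $|S_k|<n/12$ for $0\le k\le m$. Then $\PP(\mathcal G^c)\le\rho$, and $R=1$ on $\mathcal G$. On $\mathcal G$, the terms of order at least two in $\eps$ in this product are $O(\eps^2n^4e^{n/3})=o(|\eps|)$. Put $Y_\pm=\sum_{x=0}^{2m-1}u_\pm(x)^2\ge c$. We get, uniformly as $n\to\infty$,
\begin{equation}\label{eq:ab}
\begin{aligned}
a'&=(1+o(1))\,a+(1+o(1))\,\eps Y_-b,\\
b'&=(1+o(1))\,b-(1+o(1))\,\eps Y_+a .
\end{aligned}
\end{equation}

Now $\ln Y_\pm=2\max_{0\le k\le m}(\pm S_k)+O(\ln n)$. By the invariance principle, $n^{-1}\ln Y_\pm$ has a limit law without atoms. So the probability that $\ln Y_\pm$ falls in a given interval of length $2\ln3$ tends to zero, uniformly in the interval. Hence there is $\mathcal G'\subset\mathcal G$ with $\PP(\mathcal G\setminus\mathcal G')=o(1)$ on which $|a|$ and $|\eps Y_-b|$ differ by a factor of at least $3$, and so do $|b|$ and $|\eps Y_+a|$. On $\mathcal G'$ there is no cancellation in (\ref{eq:ab}):
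\[
|a'|\ge c\max(|a|,e^{-2n}|b|),\qquad|b'|\ge c\max(|b|,e^{-2n}|a|).
\]

Set $s=S_m/n$, $\alpha=\max(|a|^{1/n},e^{-2}|b|^{1/n})$ and $\beta=\max(|b|^{1/n},e^{-2}|a|^{1/n})$. The vectors $U_\pm(m)$ lie on the two lines and have lengths comparable to $e^{\pm S_m}$. So on $\mathcal G'$,
\[
F(Av)\ge\ln(\alpha e^s+\beta e^{-s})-O(1/n)\ge F(v)+\frac{\alpha-\beta}{\alpha+\beta}\,s+cs^2-O(1/n).
\]
Here we used $\alpha+\beta\ge e^{F(v)}$, $e^{-2}\le\alpha/\beta\le e^2$, $|s|\le1$, and Taylor's formula.

We have $\E s=0$, $\E s^2=\sigma^2\delta+o(1)$ and $|s|\le R+C$. By Lemma \ref{AB}, the expectation of $(R+C)^2$ on the complement of $\mathcal G'$ is at most $C\rho+o(1)$. Thus
\[
\E[F(Av)-F(v)]\ge c\sigma^2\delta-Ce^{-c/\delta}-o(1),
\]
with $c,C$ independent of $\delta$. Choosing $\delta$ small and then $n_0$ large gives (\ref{eq:drift}).
\end{proof}

We next bound the spectral weight $\mu(J)=\|P_J\delta_0\|^2+\|P_J\delta_{-1}\|^2$.

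\begin{lem}\label{weight}
For $n\ge n_0$ and $h\ge1$ there is an event $\A_h$ such that $\PP(\A_h)\le Ch^2/n^2$, conditioning on $\A_h$ is a tilt at $0$, and $\mu(J_n^*)\le Ce^{-2h}$ outside $\A_h$.
\end{lem}

\begin{proof}
For $h>n/24$ take the whole probability space. Otherwise let $\tau_\pm$ be the first $k\ge0$ such that $|S_{\pm k}|\ge n/12$ or $k=m$. Let $\A_h$ be the event that $S>-h$ throughout $[-\tau_-,\tau_+]$, or that $S<h$ throughout this interval.

If $S>-h$ on $[0,\tau_+]$, then the walk either leaves $(-h,n/12)$ at the top, or stays in it for $m$ steps. By (\ref{eq:ruin}) this has probability at most $Ch/n$. The two half-lines are independent, so $\PP(\A_h)\le Ch^2/n^2$.

The string $[0,\tau_+]$ is tame, and the dimers after the stopping time $\tau_+$ are independent of $\A_h$. So, given $\A_h$, the number $R$ of the block starting at $0$ is stochastically at most $1+R$. The same holds on the left, and we have a tilt.

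Outside $\A_h$, for each sign there is $k\in[-\tau_-,\tau_+]$ with $\|U_\pm(k)\|\le Ce^{-h}$. Let $\phi$ be a unit vector in the range of $P_{J_n^*}$. By (\ref{eq:green}),
\[
|\det(\Phi(0),e_\pm)|\le Ce^{-h}+Cne^{n/12}e^{-n}\le Ce^{-h}.
\]
Hence $\|\Phi(0)\|\le Ce^{-h}$, which gives the bound on $\mu$.
\end{proof}

Taking the least integer $h$ for which $\A_h$ occurs, we obtain
\begin{equation}\label{eq:mu}
\mu(J_n^*)^{s}\le C\sum_{h=1}^\infty e^{-2sh}\one_{\A_h}\qquad(s=\tfrac12,1).
\end{equation}
Lemmas \ref{fixed} and \ref{two} apply to both components of $J_n$, after conditioning on $\A_h$. Therefore
\begin{equation}\label{eq:window}
\PP\big(\A_h\cap\{\Q_L(J_n)>2e^{-cL/n}\}\big)\le C\,\frac{h^2}{n^2}\,e^{-cL/n^2}.
\end{equation}
Since $\Q_L(J)^2\le\mu(J)$, it follows from (\ref{eq:mu}) that
\begin{equation}\label{eq:windowE}
\E\,\Q_L(J_n)^2\le Cn^{-2}e^{-cL/n^2}\qquad(L\ge n^2).
\end{equation}

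From now on in this section, $n$ and $N$ range over $\{2^in_0:i\ge0\}$. An admissible interval contains at most one exceptional energy. If it contains $E_c$, then for each $N$,
\begin{equation}\label{eq:dec}
I\subset I_0\cup J_N^*\cup\bigcup_{n<N}J_n ,
\end{equation}
where $I_0$ consists of at most two compact intervals to which Proposition \ref{reg} applies.

\head{Proof of the upper bound in Theorem \ref{th4}:}
If $I$ contains no exceptional energy, Proposition \ref{reg} suffices. Otherwise we may assume that $L$ is large. Let $N$ be maximal with $N^2\le L$. Use Lemma \ref{weight} with $h$ for $J_N^*$. For $n<N$, use Lemma \ref{weight} and (\ref{eq:window}) with $h_n=h+\ln(N/n)$. Then $\Q_L(I)\le Ce^{-h}+Ce^{-c\sqrt L}$, outside an event of probability at most
\[
Ce^{-cL}+C\frac{h^2}{N^2}+C\sum_{n<N}\frac{h_n^2}{n^2}e^{-cL/n^2}\le C\frac{h^2}L .
\]
Replacing $h$ by $h$ plus a constant gives the claim for $h\le c\sqrt L/2$. For larger $h$ it is trivial.\hfill$\Box$

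\head{Proof of the positive statements in Theorems \ref{th1} and \ref{th2}:}
The recursion (\ref{eq:H}) gives $\delta_y=p_y(H)\delta_0+q_y(H)\delta_{-1}$, with polynomials bounded by $e^{C|y|}$ on the spectrum. So for $0<\nu\le1$,
\[
\big\|\one_{|X|\ge L}e^{-itH}P_I\delta_y\big\|\le\min\big(1,2e^{C|y|}\Q_L(I)\big)\le\big(2e^{C|y|}\Q_L(I)\big)^\nu .
\]
If $\psi$ decays exponentially, we choose $\nu=\nu(\psi)$ small and sum over $y$:
\begin{equation}\label{eq:psi}
\sup_t\big\|\one_{|X|\ge L}e^{-itH}P_I\psi\big\|\le C_\psi\Q_L(I)^\nu .
\end{equation}

For monotone $g$, the integral in Theorem \ref{th2} converges if and only if $\sum_ig(2^i)^22^{-i}$ does. Suppose that it does. For an integer $M\ge1$ put $h_i=M(g(2^{i+1})+i)$. Then $\sum h_i^22^{-i}<\infty$. By Theorem \ref{th4} and the Borel--Cantelli lemma, almost surely, for every $M$, we have $\Q_{2^i}(I)<e^{-h_i}$ for large $i$. Taking $M\ge1/\nu$ gives $\sum_ie^{g(2^{i+1})}\Q_{2^i}(I)^\nu<\infty$, and (\ref{eq:psi}) yields the desired bound.

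This argument applies to every admissible $I$. The choice $g(x)=x^{1/4}$ gives dynamical localization.\hfill$\Box$

\head{Proof of the upper bounds in Theorem \ref{th3}:}
(i) It suffices to show that $\E\,\Gamma_I(z)\le Cz^{-2}$ for large $|z|$. Use (\ref{eq:dec}) with $N$ maximal such that $N^2\le|z|$. We have $\Gamma_J(z)\le\mu(J)^{1/2}\mu_z(J)^{1/2}$, where $\mu_z$ is the weight of the configuration translated by $z$ dimers. For $n\le N$, the events $\A_h$ and their translates by $z$ are independent. So (\ref{eq:mu}) gives $\E\,\Gamma_{J_N^*}(z)\le CN^{-4}$. For $n<N$, (\ref{eq:mu}) and the doubly tilted form of (\ref{eq:Gamma}) give
\[
\E\,\Gamma_{J_n}(z)\le2e^{-c|z|/n}+Cn^{-4}e^{-c|z|/n^2}.
\]
These bounds sum to $O(z^{-2})$, and the contribution of $I_0$ is exponentially small.

(ii), (iii) Let $a_L=\E\sup_{|s|\le t}\|\one_{|X|\ge L}e^{-isH}P_I\delta_0\|^2$. We must bound $\sum L^qa_L$ over dyadic $L$. Theorem \ref{th4} gives $a_L\le\E\,\Q_L(I)^2\le C/L$. This settles the case $q<1$, and shows that the terms with $L\le(4\ln t)^2$ have the stated order.

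Let $L>(4\ln t)^2$, and let $N$ be minimal with $N\ge\max(2\ln t,L^{1/4})$. For large $t$ we have $N^2\le L$. Increasing $n_0$ if necessary, choose a smooth $\chi$ with $0\le\chi\le\one_I$ and $\chi=1$ on $J_{n_0}^*$. Polynomials of degree less than $|x|$ in $H$ do not connect $0$ to $x$. Hence polynomial approximation gives the deterministic bound
\begin{equation}\label{eq:smooth}
|\langle\delta_x,f(H)\delta_0\rangle|\le C_j\|f\|_{C^j}(1+|x|)^{-j}
\end{equation}
for smooth $f$ and every $j$. We apply it to $\chi$. For $|s|\le t$, the function $\one_I(E)e^{-is(E-E_c)}-\chi(E)$ is bounded by $2\cdot\one_I$, and by $te^{-N}\le e^{-N/2}$ on $J_N^*$. So (\ref{eq:dec}), (\ref{eq:windowE}) and Minkowski's inequality give
\[
a_L^{1/2}\le O(L^{-\infty})+C\sum_{n<N}n^{-1}e^{-cL/n^2}\le O(L^{-\infty})+\frac C{\ln t}\,e^{-cL/(\ln t)^2}.
\]
These values of $L$ thus contribute at most $C+C(\ln t)^{2q-2}$.\hfill$\Box$

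\section{Transport at the critical energies}\label{sec4}

Until the last proof of this section, $E_c$ is an exceptional energy interior to $I$. We fix a small $\eta>0$, take $n$ large and real, and omit integer parts. We write $a\lessapprox b$ if $a\le e^{C\eta n}b$ with an absolute constant $C$, and $a\approx b$ if also $b\lessapprox a$.

We say that $\omega$ has an \emph{$n$-profile} if there are integers $k_-<0<n^2\le k_1<k_+$ with $k_+-k_-\le7n^2$, and a function $\zeta$, monotone on each of $[k_-,0]$, $[0,k_1]$ and $[k_1,k_+]$, such that
\[
\zeta(k_-)=-3n,\qquad\zeta=0\text{ on }[0,n^2],\qquad\zeta(k_1)=-n,\qquad\zeta(k_+)=2n,
\]
and $|S-\zeta|\le\eta n$ on $[k_-,k_+]$. We then put
\[
\phi_+=u_+\one_{[2k_-,2k_1)},\quad\phi_-=u_-\one_{[0,2k_+)},\quad
\hat\phi_\pm=\frac{\phi_\pm}{\|\phi_\pm\|},\quad\lambda=\frac1{\|\phi_+\|\|\phi_-\|}.
\]
By (\ref{eq:walk}), $\|\phi_+\|\approx1$, $\|\phi_-\|\approx e^n$ and $\lambda\approx e^{-n}$.

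\begin{lem}\label{osc}
If $\omega$ has an $n$-profile and $|t|\le e^{3n/2}$, then, in norm,
\begin{equation}\label{eq:osc}
e^{-it(H-E_c)}P_I\hat\phi_-=\cos(\lambda t)\hat\phi_-+i\sin(\lambda t)\hat\phi_++O(e^{-n/3}).
\end{equation}
Consequently, for $|y|<n^2$,
\begin{equation}\label{eq:low}
\big\|\one_{X\ge n^2}e^{-itH}P_I\delta_y\big\|\ge|\sin\lambda t|\,\frac{|u_+(y)|}{\|\phi_+\|}-Ce^{-n/3}.
\end{equation}
\end{lem}

\begin{proof}
For finitely supported $\phi$ let
\[
G\phi(x)=u_-(x)\sum_{y\le x}u_+(y)\phi(y)+u_+(x)\sum_{y>x}u_-(y)\phi(y),
\]
so that $(H-E_c)G\phi=-\phi$. Put $\Lambda=[2k_-,2k_+)$ and $\zeta_x=\zeta(\lfloor x/2\rfloor)$. Recall that $|u_+u_-|\le C$.

On $\Lambda$, the difference $G\phi_+-\|\phi_+\|^2\phi_-$ vanishes for $x\ge2k_1$. For $x<2k_1$ it equals $u_+(x)\sum_{y>x}u_-\phi_+$ plus
\[
u_-(x)\sum_{y\le x}\phi_+^2\quad(x<0),\qquad\text{or}\qquad-u_-(x)\sum_{y>x}\phi_+^2\quad(x\ge0).
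\]
By the monotonicity of $\zeta$, its modulus is $\lessapprox e^{\zeta_x}\le1$.

Likewise $G\phi_--\|\phi_-\|^2\phi_+$ vanishes for $x<0$. For $x\ge0$ it equals $u_-(x)\sum_{y\le x}u_+\phi_-$ plus
\[
-u_+(x)\sum_{y\le x}\phi_-^2\quad(x<2k_1),\qquad\text{or}\qquad u_+(x)\sum_{y>x}\phi_-^2\quad(x\ge2k_1),
\]
and its modulus is $\lessapprox e^{-\zeta_x}\le e^n$.

The same expressions show that $|G\hat\phi_\pm|\lessapprox e^{-2n}$ on both sides of each end of $\Lambda$. Hence the vectors $\chi_\pm=\lambda\one_\Lambda G\hat\phi_\mp$ satisfy
\[
\|\chi_\pm-\hat\phi_\pm\|\lessapprox e^{-n},\qquad\|(H-E_c)\chi_\pm+\lambda\chi_\mp\|\lessapprox e^{-2n}.
\]
In particular $\|(1-P_I)\hat\phi_-\|\lessapprox e^{-n}$, because $E_c$ is interior to $I$. Duhamel's formula now gives (\ref{eq:osc}), provided $\eta$ is small.

Finally, $e^{-itH}P_I$ is a symmetric matrix, so the value of (\ref{eq:osc}) at $y$ equals $\langle\hat\phi_-,e^{-it(H-E_c)}P_I\delta_y\rangle$. Since $\|\one_{X<n^2}\hat\phi_-\|\lessapprox e^{-n}$, we get (\ref{eq:low}).
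\end{proof}

Put $\ell=\eta n/2$ and let $1\le h\le\ell$. Let $\tau_\pm$ now be the exit time of $(S_{\pm k})_{k\ge0}$ from $(-\ell,h)$. For a large constant $C_2$, define $\EE(n,h)$ by the following conditions.
\begin{enumerate}
\item On both sides the exit is at the bottom, $\tau_\pm\le n^2$, and $\sum_{0\le k<\tau_\pm}e^{2S_{\pm k}}\le C_2e^{2h}$.
\item For $0\le k\le3n^2$, $S_{\tau_++k}-S_{\tau_+}$ stays within $\ell/2$ of the piecewise linear function with values $0,0,-n,2n$ at $k=0,n^2,2n^2,3n^2$.
\item For $0\le k\le n^2$, $S_{-\tau_--k}-S_{-\tau_-}$ stays within $\ell/2$ of $-3k/n$.
\end{enumerate}

\begin{lem}\label{event}
We have $\PP(\EE(n,h))\ge ch^2/n^2$. On $\EE(n,h)$, $\omega$ has an $n$-profile with $\|\phi_+\|\le Ce^h$.
\end{lem}

\begin{proof}
Take $k_-=-\tau_--n^2$, $k_1=\tau_++2n^2$ and $k_+=\tau_++3n^2$. Let $\zeta=0$ on $[-\tau_-,\tau_+]$, continued by the functions in conditions 2 and 3. Then $|S-\zeta|\le\frac34\eta n+b_0$. On the part of $[k_-,k_1]$ outside $(-\tau_-,\tau_+)$ we have $S\le-\ell/2$. With condition 1 this gives $\|\phi_+\|\le Ce^h$.

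Consider one side, with exit time $\tau$, and let $\mathcal B$ be the event of exit at the bottom. By (\ref{eq:ruin}), $\PP(\mathcal B)\ge h/(3\ell)$, and $\PP(\tau>n^2)\le h/(10\ell)$ if $\eta$ is small. At a time $k<\tau$ the conditional probability of $\mathcal B$ is at most $(h+b_0-S_k)/\ell$. Therefore
\[
\E\Big[\one_{\mathcal B}\sum_{k<\tau}e^{2S_k}\Big]\le\frac1\ell\,\E\sum_{k<\tau}(h+b_0-S_k)e^{2S_k}
\le\frac{Ce^h}\ell\,\E\sum_{k<\tau}e^{S_k}\le\frac{Ce^{2h}}\ell .
\]
The last step holds because $e^{S_k}$ has conditional drift at least $ce^{S_k}$, while $e^{S_\tau}\le Ce^h$. For large $C_2$, Markov's inequality shows that condition 1 holds on this side with probability at least $h/(10\ell)$.

Given condition 1, conditions 2 and 3 have probability at least $c$. This follows from the invariance principle, since Brownian motion stays in a tube around a piecewise linear function with positive probability. The two sides are independent.
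\end{proof}

\head{Proof of the lower bounds in Theorem \ref{th4} and Theorem \ref{th3} (i), (ii):}
Take $n=\sqrt L$ and $t=\pi/(2\lambda)\le e^{3n/2}$ in (\ref{eq:low}). For $1\le h\le\ell$ we get
\begin{equation}\label{eq:lowprob}
\PP\Big(\sup_{|t|\le e^{3\sqrt L/2}}\big\|\one_{|X|\ge L}e^{-itH}P_I\delta_0\big\|\ge ce^{-h}\Big)\ge c\,\frac{h^2}L .
\end{equation}
Shifting $h$ by a constant, and using monotonicity in $h$ for $h>\ell$, gives Theorem \ref{th4}.

The norm in (\ref{eq:lowprob}) is at most $\sum_{|x|\ge L}Q_I(0,x)$, so $h=1$ gives the lower bound in (i). It also shows that $\sup_{|s|\le t}r^{(q)}_{\delta_0,I}(s)\ge cL^q$ with probability at least $c/L$, for all large $L\le(\frac23\ln t)^2$. Integrating this tail bound gives (ii).\hfill$\Box$

\head{Proof of the lower bound in Theorem \ref{th3} (iii):}
The time $t$ is now prescribed, and we must keep $\lambda t$ away from $\pi\Z$. Put $n=\frac45\ln t$. On $\EE(n,1)$ we have $\|\phi_+\|\asymp1$ and $\lambda t\approx e^{n/4}$.

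One value $v_*$ of the potential satisfies $(E_c-v_*)^2=2$, so that $(T^{E_c}_{v_*})^2=-1$. Fix a small $\kappa'>0$. For $\omega\in\EE(n,1)$ let $d$ be the integer with
\[\kappa'e^{-2}\le\lambda te^{-2d}<\kappa'.\]
Then $d=n/8+O(\eta n)$. Let $k$ be the first time at which $S_{-k}\le-d$; for small $\eta$ we have $\tau_-<k<|k_-|$. Define $\omega'$ by inserting two dimers of value $v_*$ just to the left of the dimer $-k$, and shifting everything beyond them to the left.

The solutions $u_\pm$ are unchanged to the right of the insertion. To its left they are translated by four sites and change sign. So $\omega'$ has an $n$-profile, with $k_-$ replaced by $k_--2$. The vector $\phi_-$ is unchanged, and $\|\phi_+\|^2$ increases by an amount comparable to $e^{-2d}$. The new frequency $\lambda'$ therefore satisfies $\lambda t-\lambda't\asymp\kappa'$. For small $\kappa'$ it follows that
\[
\max\big(|\sin\lambda t|,|\sin\lambda't|\big)\ge c .
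\]

The map $\omega\mapsto\omega'$ is at most three-to-one. Indeed $\tau_\pm$, and hence $\lambda'$, can be read from $\omega'$. Since $\lambda'/\lambda=1+o(1)$, this leaves at most three values for $d$, and $d$ determines $k$. On each set where $k$ is constant, the map multiplies probabilities by $\PP(v_0=v_*)^2$. So the image of any event $\mathcal F\subset\EE(n,1)$ has probability at least $c\,\PP(\mathcal F)$.

Apply this to the part of $\EE(n,1)$ where $|\sin\lambda t|<c$. We find that, with probability at least $c/n^2$, there is an $n$-profile with $\|\phi_+\|\le C$ and $|\sin\lambda t|\ge c$. By (\ref{eq:low}), $\E\,r^{(q)}_{\delta_0,I}(t)\ge cn^{2q-2}$.\hfill$\Box$

\head{Proof of the negative statement in Theorem \ref{th2}:}
Suppose that the integral diverges, so that $g\to\infty$. For large $i$ put
\[
n_i=2^i,\qquad \ell_i=\eta n_i/2,\qquad h_i=\min\big(\tfrac12g(n_i^2/2),\ell_i\big),\qquad\EE_i=\EE(n_i,h_i).
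\]
Then $\sum h_i^2/n_i^2=\infty$, and hence $\sum\PP(\EE_i)=\infty$.

The event $\EE_i$ is determined by the two half-walks up to stopping times before which $|S|\le4n_i$. For $j>i$, the event $\EE_j$ requires both half-walks to reach $-\ell_j$ before $h_j$. So (\ref{eq:ruin}) and Lemma \ref{event} give
\[
\PP(\EE_j\mid\EE_i)\le C\Big(\frac{h_j+n_i}{n_j}\Big)^2\le C\,\PP(\EE_j)+C4^{i-j}.
\]
(When $\ell_j\le4n_i$ this is trivial.) The Kochen--Stone lemma \cite{KS} states that, when $\sum\PP(\EE_i)=\infty$, infinitely many $\EE_i$ occur with probability at least
\[\limsup_M\frac{\big(\sum_{i\le M}\PP(\EE_i)\big)^2}{\sum_{i,j\le M}\PP(\EE_i\cap\EE_j)}.\]
This quantity is positive here. By ergodicity, almost every $\omega$ has a translate, by a whole number of dimers, that lies in infinitely many $\EE_i$.

Apply (\ref{eq:low}) to this translate, with $y$ the site that corresponds to the original origin. Since $u_+(y)\ne0$, we get for infinitely many $i$
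\[
\sup_t\big\|e^{g(|X|)}e^{-itH}P_I\delta_0\big\|\ge c_\omega\,e^{g(n_i^2/2)-h_i},
\]
with $c_\omega>0$. The right side tends to infinity.\hfill$\Box$

\head{Proof of the negative statement in Theorem \ref{th1}:}
Let $V\le1$ and let $E_0\in\{V,-V\}$ be interior to $I$. At $E_0$ one transfer matrix is $-1$ and the other is elliptic or parabolic. So all solutions are $O(1+|x|)$, and $E_0$ is not an eigenvalue. Take a solution $u$ with $u(0)=1$. The identity $\sum_xu(x)(f(H)\delta_0)(x)=f(E_0)$ holds for polynomials, and by (\ref{eq:smooth}) for all smooth $f$.

Let $\chi$ be smooth and supported in $I$, with $\chi(E_0)=1$, and put
\[
\phi_t=\frac1t\int_0^te^{-is(H-E_0)}\chi(H)\delta_0\,ds .
\]
Then $\sum_xu(x)\phi_t(x)=1$ for all $t$, while $\phi_t\to0$ in $\ell^2$. Suppose that $r^{(4)}_{\delta_0,I}$ is bounded. Writing $\chi(H)$ as a Fourier integral shows that $(1+X^2)\phi_t$ is bounded in $\ell^2$, so it tends weakly to zero. Since $u/(1+x^2)\in\ell^2$, this is a contradiction.\hfill$\Box$

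\medskip
{\em Remark:} In \cite{BG} localization at $E_c$ was expected to come from semi-uniform stretched exponential decay. For the correlator, no such bound holds. Almost surely a translate of $\omega$ lies in infinitely many $\EE(n,\ell)$, as the proof of Theorem \ref{th2} shows for $g(x)=\sqrt x$. On this event $\hat\phi_+$ and $\hat\phi_-$ are carried, up to exponentially small errors, by sets at distance $cn^2$ from each other. So (\ref{eq:osc}) yields sites $x,y=O(n^2)$ with $|x-y|\ge cn^2$ and $Q_I(x,y)\ge cn^{-2}$. This excludes every estimate
\[Q_I(x,y)\le C_\omega e^{|x|^{\eps}}e^{-c|x-y|^\nu}\qquad(0<\eps<\nu).\]
Dynamical localization holds because the origin is only finitely often close enough to the top of a peak.

\medskip
{\em Remark:} We have not proved the lower bound $\ln\ln t$ for $q=1$ at fixed times, only for the supremum over $|s|\le t$. For $V\le1$ we have not treated intervals that contain $\pm V$ only as an endpoint, nor the rate of transport at $V=1$.

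\end{document}
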